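\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}\def\Tset{{\mathbb T}}
\def\HH{{\mathcal H}}\def\Sph{{\mathcal S}}\def\TT{{\mathcal T}}
\def\cA{{\mathcal A}}\def\BB{{\mathcal B}}\def\QQ{{\mathcal Q}}\def\JJ{{\mathcal J}}
\def\wh{\widehat}\def\wt{\widetilde}\def\pp{{\mathfrak p}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fract}{Fract}\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Automorphisms of double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism groups of the spherical double affine Hecke algebras of all reduced irreducible root systems when $q$ is not a root of unity. They are generated by Cherednik's action of $SL_2(\ZZ)$, the diagram automorphisms, and a finite group of rescalings. If no $t_\nu^4$ is an integer power of $q$, the same group is the outer automorphism group of the full double affine Hecke algebra.
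\end{abstract}
\maketitle

\section{Introduction}

It is usually much harder to prove that a list of automorphisms of a noncommutative algebra is complete than to write the list down. Yakimov \cite{Y1,Y2} did this for $U_q^+(\mathfrak g)$ and for square quantum matrices by means of the rigidity of quantum tori. Goodearl and Yakimov \cite{GY} extended the method to a large class of quantum nilpotent algebras. These arguments rest on a connected grading. In this paper we treat double affine Hecke algebras, which come with no such grading and carry an action of the modular group.

Let $\KK$ be an algebraically closed field of characteristic $0$, and let $q\in\KK^*$ not be a root of unity. Fix a homomorphism $\mathbb Q\to\KK^*$, $s\mapsto q^s$. Let $R\subset V$ be a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Put $\nu_\alpha=(\alpha,\alpha)/2$, normalized to be $1$ for short roots. Let $\TT$ be the quantum torus generated by two copies $\{X_a\}$ and $\{Z_b\}$ of the group $P$, with
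\[
Z_bX_a=q^{-(a,b)}X_aZ_b .
\]
The group $\wh W=W\ltimes\{Z_b\}$ acts faithfully on the group algebra $\KK[X]$ of $P$ and on its fraction field $\KK(X)$. For an affine root $\wt\alpha=[\alpha,\nu_\alpha j]$ put $X_{\wt\alpha}=q^{\nu_\alpha j}X_\alpha$. Let $\vartheta$ be the highest short root, $\alpha_0=[-\vartheta,1]$ and $s_0=Z_\vartheta s_\vartheta$. Let $\Pi\cong P/Q$ be the group of elements of length zero in $\wh W$.

Choose $t_\nu^{1/2}\in\KK^*$ for each root length, and write $t_\alpha=t_{\nu_\alpha}$, $t_i=t_{\alpha_i}$. Cherednik's \emph{double affine Hecke algebra} $\HH$ \cite[\S3.2]{C} is the subalgebra of $\BB:=\KK(X)\rtimes\wh W$ generated by $\KK[X]$, $\Pi$ and
\begin{equation}\label{Ti}
T_i=t_i^{1/2}+A_{\alpha_i}(s_i-1)\quad(0\le i\le n),\qquad
A_{\wt\alpha}:=\frac{t_\alpha^{1/2}X_{\wt\alpha}-t_\alpha^{-1/2}}{X_{\wt\alpha}-1}.
\end{equation}
We assume throughout that the Poincar\'e polynomial of $W$ does not vanish at $(t_\nu)$. Then the algebra generated by $T_1,\dots,T_n$ contains the symmetrizing idempotent $e$, and the \emph{spherical algebra} is $\Sph=e\HH e$.

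The following automorphisms of $\HH$ fix $e$, and so act on $\Sph$:
\begin{itemize}
\item the group $\Omega$ of automorphisms of the Dynkin diagram of $R$;
\item two copies of the finite group $C=\Hom(P/Q,\KK^*)$, acting by $X_a\mapsto\chi(a)X_a$ and by $Z_b\mapsto\chi(b)Z_b$;
\item Cherednik's automorphisms $\tau_\pm$, recalled in \S\ref{facts}.
\end{itemize}
We call products of these automorphisms \emph{standard}, and products of $\tau_\pm^{\pm1}$ \emph{modular}. Put $\varsigma=-w_0\in\Omega$ and
\[
\Lambda=(\Omega\times SL_2(\ZZ))/\langle(\varsigma,-I)\rangle .
\]

\begin{theorem}\label{A}
For all $R$, $q$ and $t_\nu$ as above, every $\KK$-algebra automorphism of $\Sph$ is standard, and
$\Aut\Sph\cong(C\times C)\rtimes\Lambda$.
\end{theorem}

\begin{theorem}\label{B}
Assume also that $t_\nu^4\notin q^\ZZ$ for all $\nu$. Then every $\KK$-algebra automorphism of $\HH$ is the product of an inner and a standard automorphism, and
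$\Out\HH\cong(C\times C)\rtimes\Lambda$.
\end{theorem}

The modular action is due to Cherednik \cite{C}. It was developed further by Ion \cite{I} and by Ion and Sahi \cite{IS}. These works construct automorphisms, and the point of the theorems is that there are no others. In rank one, $\Sph$ quantizes an affine cubic surface \cite{O}, and the automorphisms of such surfaces were studied by \`El'-Huti \cite{E}. Berest, Ramadoss and Tang \cite{BRT} computed the Picard group of the quantum torus of rank two. We know of no earlier determination of $\Aut\Sph$ or $\Out\HH$ for a root system of rank at least two. We do not treat $\HH$ at the parameters excluded in Theorem \ref{B}, nor the nonreduced systems $C^\vee C_n$.

As in \cite{Y1,Y2}, we pass to a completed quantum torus, and let a finiteness condition restrict the supports of the images of suitable elements. The rigidity theorem of \cite{Y1} does not itself apply, because our automorphisms need not be unipotent and the elements of $\Sph$ are not Laurent polynomials. Its replacement is Theorem \ref{rigid}, which uses the completions in all directions at once. Leading terms in such completions were used for the quantum plane in \cite{AD,AC}. The idea of letting automorphisms act on a space of valuations appears, for character varieties, in the work of March\'e and Simon \cite{MS}.

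Section \ref{prelim} collects the facts about $\HH$ that we use. Section \ref{rig} contains the rigidity theorem. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sph} and \ref{full}.

\section{Double affine Hecke algebras and quantum tori}\label{prelim}

\subsection{}\label{facts}
Let $Y_b\in\HH$, $b\in P$, be the Cherednik operators. Write $m_\lambda(X)$ and $m_\lambda(Y)$ for the sums of the $X_b$ and of the $Y_b$ over $b\in W\lambda$. These sums commute with $T_1,\dots,T_n$. We use the following results from \cite[\S3.2]{C} and \cite[Ch.~4]{M}.

(H1) The elements $T_{\hat w}$, $\hat w\in\wh W$, form a basis of $\HH$ as a left and as a right $\KK[X]$-module. They also form a $\KK(X)$-basis of $\BB$. The algebra $\HH$ has a presentation on the generators $X_a$, $\Pi$, $T_i$ in which the $t_i$ enter only through $t_i^{1/2}-t_i^{-1/2}$.

(H2) The automorphisms $\tau_\pm$ fix $T_1,\dots,T_n$, and $\tau_-$ fixes all $Y_b$. The automorphism $\tau_+$ extends to $\BB$, where it fixes $\KK(X)$ and $W$ and sends $Z_b$ to $q^{-(b,b)/2}X_bZ_b$. The automorphism $\sigma:=\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$ satisfies
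\[
\sigma(m_\lambda(X))=m_{-\lambda}(Y),\qquad \sigma(m_\lambda(Y))=m_\lambda(X).
\]

(H3) On $W$-invariant functions, $m_\lambda(Y)$ acts as a difference operator $L_\lambda=\sum_b f_bZ_b$, where $b$ runs over the weights in the convex hull of $W\lambda$. Each $f_b$ is a polynomial in the $A_{\wt\alpha}$. For $b\in W\lambda$ it is a nonzero scalar times a product of some of them.

\subsection{}\label{frac}
Put
\[
E=\Fract\TT,\quad D=E^W,\quad \QQ=E\rtimes W,\quad \Gamma_X=\KK[X]^W,\quad F=\KK(X)^W.
\]
By Galois descent, any basis of $\KK(X)$ over $F$ is a basis of $E$ as a right $D$-space. The same holds with $Z$ in place of $X$. Independence of the characters $w|_{\KK(X)}$ and a dimension count then give $\QQ\cong\End(E_D)\cong M_{|W|}(D)$. By (H1), $\BB=F\HH=\HH F$. Thus $\QQ$ is the classical quotient ring of $\HH$ and of the noetherian ring $\BB$.

Equation \eqref{Ti} shows that $eE=D$. Hence restriction to $eE$ identifies $e\QQ e$ with $D$, and $e\BB e$ with
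\[
\cA:=(\KK(X)\rtimes\{Z_b\})^W.
\]
Since $F$ commutes with $e$, we have $\cA=F\Sph=\Sph F$. By Faith's theorem \cite{F}, the fixed ring of a finite group acting on an Ore domain is an Ore domain, whose division ring of fractions is the fixed division ring. Therefore $\Sph$ is an Ore domain and $\Fract\Sph=D$. From now on we regard $\Sph$ as a subalgebra of $D$.

The algebra $\Sph$ contains $\Gamma_X$ and the span $\Gamma_Y=\sigma(\Gamma_X)$ of the $L_\lambda$. Its elements are difference operators which preserve $\Gamma_X$, so $\Sph\cap F=\Gamma_X$.

For a dominant weight $\mu$, let $\cA_\mu\subset\cA$ consist of the operators supported on $\{Z_b\mid b\in W\mu\}$. Then $\cA=\bigoplus_\mu\cA_\mu$ and $\cA_0=F$. Part (i) of the next lemma is familiar from the theory of Galois orders \cite{FO}.

\begin{lemma}\label{basic}
{\rm(i)} The $\cA_\mu$ are pairwise nonisomorphic simple $F$-bimodules. The left and right multiplications on $\cA_\mu$ generate the field $\KK(X)^{W_\mu}$, where $W_\mu$ is the stabilizer of $\mu$. In particular, $\Gamma_X$ and $\Gamma_Y$ are maximal commutative subalgebras of $\Sph$.

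{\rm(ii)} Every nonzero ideal of $\HH$ contains a nonzero element of $\KK[X]$.

{\rm(iii)} The field $\KK(X)$ is its own centralizer in $\QQ$.

{\rm(iv)} The normalizer of $W$ in $GL(P)$ is $W\rtimes\Omega$.
\end{lemma}

\begin{proof}
(i) The coefficient of $Z_\mu$ identifies $\cA_\mu$ with $\KK(X)^{W_\mu}$. Under this identification $\gamma\in F$ acts by $\gamma$ on the left and by $Z_\mu\gamma Z_\mu^{-1}$ on the right. The restrictions to $F$ of the translations $Z_b$ are pairwise distinct, because no nontrivial translation lies in the Galois group $W$ of $\KK(X)/F$. Hence $F$ and $Z_\mu FZ_\mu^{-1}$ generate $\KK(X)^{W_\mu}$, and $\cA_\mu$ is simple. The eigenvalues of the right action on $\KK(X)\otimes_F\cA_\mu$ are the restrictions of the $Z_b$, $b\in W\mu$, so they determine $\mu$. The centralizer of $\Gamma_X$ in $\Sph$ is therefore $\Sph\cap\cA_0=\Gamma_X$.

(ii) Take a nonzero element $y=\sum y_{\hat w}\hat w$ of the ideal with the fewest terms, and let $\hat w$ occur in it. For $f\in\KK[X]$ the element $yf-\hat w(f)y$ has fewer terms, so it vanishes. Hence $y=y_{\hat w}\hat w$. Now multiply on the right by a nonzero element of $\HH\cap\KK(X)\hat w^{-1}$, and note that $\HH\cap\KK(X)=\KK[X]$.

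(iii) If $x$ commutes with $\KK(X)$, then $\{y\in\BB\mid yx\in\BB\}$ is a nonzero $\KK(X)$-subbimodule of $\BB$. It therefore contains some $\hat w$. So $x\in\BB$, and then $x\in\KK(X)$.

(iv) An element of the normalizer preserves the invariant form up to a scalar and has determinant $\pm1$, so it is orthogonal. It permutes the reflections. It therefore permutes the coroots, which are primitive in the lattice dual to $P$.
\end{proof}

\section{Completions and Newton polytopes}\label{rig}

\subsection{}
Put $L=P\oplus P=P\otimes\ZZ^2$, and write $x^m=X_aZ_b$ for $m=(a,b)\in L$. For $\xi=(\xi_1,\xi_2)\in V\oplus V$ and $0\ne f\in\TT$, let $\deg_\xi f$ be the maximum of $(\xi,m)$ over the exponents $m$ of $f$. This degree is additive on products and extends to $E^*$.

For fixed $f$, the function $\xi\mapsto\deg_\xi f$ is a difference of support functions of lattice polytopes. In particular it is continuous, and it is $W$-invariant if $f\in D$.

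Call an automorphism $\phi$ of $D$ \emph{finite} if $b\,\phi(\Sph)\,c\subseteq\Sph$ for some $b,c\in D^*$. This condition plays the role of bi-finiteness in \cite{Y1,Y2}. The following theorem is proved in \S\ref{pfrigid}.

\begin{theorem}\label{rigid}
For every finite automorphism $\phi$ of $D$ there is a modular automorphism $\theta$ such that
\[
\deg_{(0,\eta)}\theta\phi(\gamma)=0\qquad\text{for all }\eta\in V\text{ and all nonzero }\gamma\in\Gamma_X .
\]
\end{theorem}

For $\eta\in V$ put $|\eta|_\lambda=\max_{w\in W}(\eta,w\lambda)$. As $\lambda$ runs over the dominant weights, these numbers determine the orbit $W\eta$. Every $A_{\wt\alpha}$ has degree $0$ for all $\xi$, so (H2) and (H3) give
\begin{equation}\label{degs}
\deg_\xi m_\lambda(X)=|\xi_1|_\lambda,\quad
\deg_\xi L_\lambda=|\xi_2|_\lambda,\quad
\deg_\xi\tau_+(f)=\deg_{(\xi_1,\xi_1+\xi_2)}f .
\end{equation}

\subsection{}
We first show that automorphisms permute the degree functions.

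\begin{proposition}\label{mono}
For every $\phi\in\Aut D$ and $\xi\in V\oplus V$ there is $\xi'\in V\oplus V$ such that $\deg_\xi\phi(f)=\deg_{\xi'}f$ for all $f\in D^*$.
\end{proposition}

\begin{proof}
It suffices to treat those $\xi$ which are injective on $L$. Indeed, they are dense. If a sequence of them converges, the corresponding $\xi'$ stay bounded, by \eqref{degs} with $\lambda$ regular, and we pass to a convergent subsequence.

For such a $\xi$, let $K$ be the completion of $E$ with respect to $\deg_\xi$. It is a division ring with value group $\Xi=(\xi,L)$. Two of its elements of equal degree are proportional over $\KK$ modulo lower degree. Make $K$ a left $D$-module through $\phi$, and put
\[
M=E\otimes_DK .
\]
This is an $(E,K)$-bimodule of dimension $|W|$ over $K$. Given a $K$-basis, let $\|v\|$ be the largest degree of a coordinate of $v$. A change of basis, or an invertible $K$-linear operator, changes $\|v\|$ by a bounded amount.

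\emph{Step 1: growth of one monomial.} Let $g=X_a$, and use a basis of $M$ coming from a basis of $\KK(X)$ over $F$. Then $F$ acts on the coordinates by left multiplication through $\phi$. This action extends to the closure $\wh F$ of $\phi(F)$ in $K$, which is a complete valued field. The operator $g$ has its matrix entries in $\phi(F)$. It commutes with $\wh F$ and is annihilated by a monic polynomial over $\wh F$ with nonzero constant term.

Factor this polynomial over $\wh F$ as $\prod_s p_s$, where all roots of $p_s$ have degree $s\in\RR$. Then $M=\bigoplus_s M_s$ with $M_s=\ker p_s(g)$. Suppose $p_s$ has $d$ roots. Its $i$-th coefficient has degree at most $(d-i)s$, with equality for $i=0$. So on $M_s$ each $g^k$, $k\in\ZZ$, is an $\wh F$-combination of $1,\dots,g^{d-1}$ with coefficients of degree at most $ks+O(1)$. Applying this to $k$ and to $-k$, we get
\[
\|g^kv\|=\|v\|+ks+O(1)\qquad(0\ne v\in M_s,\ k\in\ZZ),
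\]
uniformly in $v$ and $k$.

Thus $M_s$ is the set of all $v$ for which $\|g^kv\|-ks$ is bounded above. Every monomial commutes with $g$ up to a scalar, so it preserves $M_s$. Since $M_s$ is finite dimensional over $K$, it is stable under all of $E$. The same argument applies to $g=Z_b$.

\emph{Step 2: a norm adapted to all monomials.} Apply Step 1 to the $X_a$ and $Z_b$, with $a$ and $b$ running over a basis of $P$. This decomposes $M$ into subbimodules. Choose a summand $M'$ in which $1\otimes1$ has a nonzero component $v_0$. Then
\begin{equation}\label{v0}
fv_0=v_0\phi(f)\qquad(f\in D).
\end{equation}
Moreover, there is $\xi'$ such that $\|x^mv\|=\|v\|+(\xi',m)+O(1)$ uniformly in $m\in L$ and $0\neq v\in M'$. Put
\[
|v|=\sup_{m\in L}\big(\|x^mv\|-(\xi',m)\big).
\]
This function satisfies $|v+v'|\le\max(|v|,|v'|)$, and
\[
|vy|=|v|+\deg_\xi y\quad(y\in K^*),\qquad |x^mv|=|v|+(\xi',m).
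\]

\emph{Step 3: $\xi'$ is injective on $L$.} Vectors whose values $|v|$ lie in distinct cosets of $\Xi$ are independent over $K$, so only finitely many cosets occur. For a value $r$, put $M'_r=\{|v|\le r\}/\{|v|<r\}$. Vectors which are independent over $\KK$ in $M'_r$ are independent over $K$, so $M'_r$ is finite dimensional over $\KK$.

Suppose that $(\xi',m)=0$ with $m\ne0$. Choose $m'$ such that $x^mx^{m'}=\zeta x^{m'}x^m$, where $\zeta$ is not a root of unity. After replacing $m'$ by a multiple, we have $(\xi',m')=\deg_\xi y$ for some $y\in K^*$. The maps $v\mapsto x^mv$ and $v\mapsto x^{m'}vy^{-1}$ induce invertible operators on $M'_r$ which commute up to $\zeta$. Taking determinants gives a contradiction.

Distinct monomials thus shift $|\cdot|$ by distinct amounts. Hence $|fv|=|v|+\deg_{\xi'}f$ for all nonzero $f\in\TT$, and then for all $f\in E^*$. Now \eqref{v0} gives the result.
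\end{proof}

\subsection{}
The elements of $\Sph$ have denominators. Nevertheless they have Newton polytopes, as we show next.

\begin{proposition}\label{convex}
{\rm(i)} For $f\in D^*$ we have $\deg_{(\xi_1,\xi_2)}\sigma(f)=\deg_{(-\xi_2,\xi_1)}f$.

{\rm(ii)} Let $\phi$ be a finite automorphism of $D$ and $0\ne f\in\Sph$. Then $\xi\mapsto\deg_\xi\phi(f)$ is the support function of a $W$-invariant polytope $N(\phi(f))$ with vertices in $L$.
\end{proposition}

\begin{proof}
(i) Let $\xi'$ correspond to $\sigma$ and $\xi$ under Proposition \ref{mono}. By (H2), $\sigma$ sends $m_\lambda(X)$, $L_\lambda$ and $\tau_+^{-1}(L_\lambda)$ to $L_{-\lambda}$, $m_\lambda(X)$ and $\tau_+(L_\lambda)$, respectively. So \eqref{degs} gives
\[
\xi_1'\in-W\xi_2,\qquad \xi_2'\in W\xi_1,\qquad \xi_2'-\xi_1'\in W(\xi_1+\xi_2).
\]
After conjugating $\xi'$ by $W$, we have $\xi'=(-\xi_2,w\xi_1)$. Comparing Euclidean lengths in the third condition gives $(w\xi_1-\xi_1,\xi_2)=0$. For $\xi$ outside finitely many quadrics this forces $w=1$, and the claim follows by continuity.

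(ii) First take $\phi=\mathrm{id}$. Write $f=\Delta^{-1}p$, where $p\in\TT$ and $\Delta$ is a product of factors $X_{\wt\alpha}-1$. The function $\deg_\xi p$ is convex, and $\deg_\xi\Delta$ is linear as long as $\xi_1$ stays in one Weyl chamber. So $\deg_\xi f$ is locally convex wherever $\xi_1$ is regular. Applying this to $\sigma^{-1}(f)$ and using (i), we see that it is also locally convex wherever $\xi_2$ is regular. The remaining points lie in finitely many subspaces of codimension two. A dense set of segments avoids these subspaces, so the function is convex by continuity.

For general $\phi$, the function
\[
\tfrac1k\deg_\xi\big(b\,\phi(f^k)\,c\big)=\deg_\xi\phi(f)+\tfrac1k\deg_\xi(bc)
\]
is convex for all $k\ge1$. Hence $\deg_\xi\phi(f)$ is convex. It is also homogeneous, $W$-invariant and piecewise linear with gradients in $L$, which proves the claim.
\end{proof}

By \eqref{degs} and part (i), $\tau_+$ and $\sigma$ act on Newton polytopes in $V\otimes\RR^2$ through the matrices
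\begin{equation}\label{mats}
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
which generate $SL_2(\ZZ)$.

\subsection{}\label{pfrigid}
\emph{Proof of Theorem \ref{rigid}.} Fix $\eta\ne0$. Proposition \ref{mono}, applied to $\phi^{-1}$, gives $\xi$ such that $\deg_\xi\phi(f)=\deg_{(0,\eta)}f$ for all $f\in D^*$. Taking $f=L_\lambda$ shows that $\xi\ne0$.

Let $0\ne\gamma\in\Gamma_X$. Then $\deg_\xi\phi(\gamma)=0$. By $W$-invariance, $(w\xi,m)\le0$ for all $w\in W$ and $m\in N(\phi(\gamma))$. Since $\sum_ww\xi=0$, all these numbers vanish. The module $V$ is absolutely irreducible, so the orthogonal complement of $W\xi$ is $V\otimes\ell$ for a proper subspace $\ell\subset\RR^2$. Thus
\[
N(\phi(\gamma))\subset V\otimes\ell\qquad(0\ne\gamma\in\Gamma_X).
\]
If $\gamma$ is not a scalar, some degree of $\gamma$ is nonzero. By Proposition \ref{mono} the same is true of $\phi(\gamma)$, so $N(\phi(\gamma))$ has a nonzero vertex. This vertex lies in $L$, so $\ell$ is a rational line. By \eqref{mats}, a modular automorphism moves $\ell$ to the first coordinate axis. \qed

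\section{Automorphisms of spherical algebras}\label{sph}

\subsection{}
Every automorphism of $\Sph$ extends to a finite automorphism of $D$. An element $f\in\Sph$ with $\deg_{(0,\eta)}f=0$ for all $\eta$ lies in $\Sph\cap F=\Gamma_X$. It remains to study the automorphisms which preserve $\Gamma_X$.

\begin{lemma}\label{stab}
Let $\phi\in\Aut\Sph$ satisfy $\phi(\Gamma_X)\subseteq\Gamma_X$.

{\rm(i)} There are $\omega\in\Omega$ and $\chi\in C$ such that $\phi(m_\lambda(X))=\chi(\lambda)m_{\omega\lambda}(X)$ for all $\lambda$.

{\rm(ii)} If $\phi$ fixes $\Gamma_X$ pointwise, then $\phi(\cA_\mu)=\cA_\mu$ for all $\mu$. If it also fixes $\Gamma_Y$ pointwise, then $\phi=\mathrm{id}$.
\end{lemma}

\begin{proof}
(i) By maximal commutativity, $\phi(\Gamma_X)=\Gamma_X$. So $\phi$ preserves $F$ and $\cA$, and by Lemma \ref{basic}(i) it permutes the $\cA_\mu$. The regular weights $\mu$ are those with $\dim_F\cA_\mu=|W|$. For them, the left and right multiplications generate $\KK(X)$. Hence $\phi|_F$ extends to an automorphism $\psi$ of $\KK(X)$.

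This extension normalizes $W$. It also preserves the integral closure $\KK[X]$ of $\Gamma_X$, so $\psi(X_a)=\chi(a)X_{ga}$ for some $g\in GL(P)$ and some character $\chi$ of $P$. The normalizing condition says that $g$ normalizes $W$ and that $\chi$ is $W$-invariant. So $g\in W\rtimes\Omega$ by Lemma \ref{basic}(iv), and $\chi$ is trivial on $Q$.

(ii) Here $\phi$ is a map of $F$-bimodules, so it preserves each $\cA_\mu$. If it fixes $L_\mu$, then it fixes the component of $L_\mu$ in $\cA_\mu$. This component is nonzero by (H3), so it generates the bimodule $\cA_\mu$.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{A}.} Let $\phi\in\Aut\Sph$. By Theorem \ref{rigid} and Lemma \ref{stab}(i), after composing with a standard automorphism we may assume that $\phi$ fixes $\Gamma_X$ pointwise. By Lemma \ref{stab}(ii), $\phi$ then preserves the supports of difference operators.

Theorem \ref{rigid}, applied to $\phi\sigma$, gives a primitive vector $(p,p')\in\ZZ^2$ such that
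\[
N(\phi(L_\mu))\subset V\otimes(p,p')\qquad\text{for all }\mu .
\]
The projection of this polytope to the second copy of $V$ is the convex hull of $W\mu$, and its vertices lie in $P\otimes(p,p')$. Hence $\mu\in p'P$ for all dominant $\mu$, and so $p'=\pm1$. After composing $\phi$ with a power of $\tau_+$, we may assume that $p=0$. Then $\phi(\Gamma_Y)\subseteq\Gamma_Y$, by Proposition \ref{convex}(i).

Lemma \ref{stab}(i), applied to $\sigma^{-1}\phi\sigma$, now gives $\phi(L_\mu)=\chi(\mu)L_{\omega\mu}$ for some $\chi\in C$ and $\omega\in\Omega$. Since supports are preserved, $\omega=1$. After composing with an element of the second copy of $C$, the map $\phi$ fixes both $\Gamma_X$ and $\Gamma_Y$ pointwise. So it is the identity, and every automorphism of $\Sph$ is standard.

We turn to the group structure. The group $\Lambda$ acts on $W$-invariant polytopes in $V\otimes\RR^2$. It acts faithfully on the set of Newton polytopes. Indeed, if $(\omega,A)$ fixes the polytopes of all $m_\lambda(X)$, $L_\lambda$ and $\tau_+(L_\lambda)$, then $A$ preserves three lines. So $A=\pm I$, and then $\pm\omega\in W$.

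The action on Newton polytopes thus defines a surjection $\Aut\Sph\to\Lambda$. An element of its kernel preserves $\Gamma_X$ and $\Gamma_Y$, and lies in $C\times C$ by Lemma \ref{stab}. By (H2) and Lemma \ref{stab}(ii), on $\Sph$ we have $\sigma^2=\varsigma$, and $\Omega$ commutes with $\sigma$. It also commutes with $\tau_+$. Together with the braid relation in (H2), these are defining relations for $\Lambda$, so the surjection splits. \qed

\section{Automorphisms of double affine Hecke algebras}\label{full}

\subsection{}\label{phiD}
In this section we assume that $t_\nu^4\notin q^\ZZ$ for all $\nu$. Write $\Tset=\operatorname{Spec}\KK[X]$.

Each $\phi\in\Aut\HH$ extends to $\QQ\cong M_{|W|}(D)$. The idempotents $e$ and $\phi(e)$ both have rank one, so $\phi(e)=geg^{-1}$ for some $g\in\QQ^*$. Put $\phi_D(f)=g^{-1}\phi(f)g$ for $f\in e\QQ e=D$. This defines a homomorphism
\begin{equation}\label{outD}
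\Aut\HH\to\Out D,
\end{equation}
whose kernel consists of the automorphisms that are inner on $\QQ$.

The $D$-span of $e\HH$ is a finite dimensional right $\HH$-submodule of $e\QQ$. It is therefore a right $\QQ$-submodule, and equals $e\QQ$. Similarly, $\HH e$ spans $\QQ e$. Clearing denominators, we find $b,c\in D^*$ with $bg^{-1}\in e\HH$ and $gc\in\HH e$. Then $b\,\phi_D(\Sph)\,c\subseteq\Sph$, so $\phi_D$ is finite.

\begin{proposition}\label{normal}
After composing $\phi\in\Aut\HH$ with a standard automorphism, one can find a unit $u\in\BB$ such that $\phi_0=\Ad u\circ\phi$ is an automorphism of $\BB$ of the form
\[
\phi_0|_{\KK(X)}=\psi,\qquad \phi_0(\hat w)=c_{\hat w}\cdot\psi\hat w\psi^{-1}.
\]
Here $c_{\hat w}\in\KK(X)^*$, and $\psi(X_a)=\chi(a)X_a$ for a character $\chi$ of $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\phi$ maps $\BB$ into $\BB$.} By Theorem \ref{rigid} we may assume that $\deg_{(0,\eta)}\phi_D(\gamma)=0$ for all $\eta$ and all nonzero $\gamma\in\Gamma_X$. The difference operators $b\,\phi_D(\gamma)\,c$ then involve only finitely many translations. So they span a finite dimensional left $F$-space. Since $\KK[X]$ is finite over $\Gamma_X$, the nonzero element $bg^{-1}$ belongs to
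\[
I=\{y\in\HH\mid \KK(X)\,y\,\phi(\KK[X])\text{ is finite dimensional over }\KK(X)\}.
\]
By (H1), $\KK[X]h\KK[X]$ is finitely generated on either side for each $h\in\HH$. It follows that $I$ is a two-sided ideal. By Lemma \ref{basic}(ii), it contains a nonzero element of $\KK[X]$, and hence it contains $1$.

For $0\ne f\in\KK[X]$, right multiplication by $\phi(f)$ is injective on the finite dimensional space $\KK(X)\phi(\KK[X])\subset\BB$. It is therefore bijective, and $\phi(f)^{-1}\in\BB$. So $\phi(\BB)\subseteq\BB$.

\emph{Step 2: a bimodule decomposition.} Regard $\BB$ as a $\KK(X)$-bimodule, with the right action twisted by $\phi$. By Step 1, it has a simple subbimodule $U$ of finite left dimension. The sum of all $\hat wU\phi(\hat w')$ is a left ideal of $\BB$, stable under right multiplication by $\HH$. It meets $\HH$ in a nonzero ideal, so it equals $\BB$ by Lemma \ref{basic}(ii).

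Thus $\BB=\bigoplus_\Sigma\BB_\Sigma$ is a sum of isotypic components. They are indexed by irreducible $n$-dimensional subvarieties $\Sigma\subset\Tset\times\Tset$ which dominate both factors, and they are permuted by $\wh W\times\wh W$. Each orbit of the first copy of $\wh W$ gives a left ideal of $\BB$. As $\BB$ is noetherian, there are finitely many such orbits, and hence finitely many orbits of the translations in the first factor.

Fix $\Sigma$. For $\mu$ in a subgroup of finite index of $P$, the translate of $\Sigma$ by $Z_\mu$ in the second factor is therefore also a translate of $\Sigma$ in the first factor. These $Z_\mu$ are Zariski dense in $\Tset$, because $q$ is not a root of unity. So the stabilizer of $\Sigma$ in $\Tset\times\Tset$ projects onto the second factor. It follows that $\Sigma$ is a coset of a subtorus $\Sigma_0$, both of whose projections are isogenies.

Suppose that $(\hat w,1)$ preserves $\Sigma$, and let $w$ be the linear part of $\hat w$. For $(x,y)\in\Sigma_0$, the point $(w(x)x^{-1},1)$ lies in the finite group $\Sigma_0\cap(\Tset\times1)$. By connectedness, $w=1$. Then $\hat w$ is a translation of finite order, so $\hat w=1$. Hence the first copy of $\wh W$ acts freely on the components, and as left modules
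\[
\BB\cong\bigoplus_{\text{orbits}}\BB\otimes_{\KK(X)}\BB_\Sigma .
\]
Comparing ranks, we find that there is a single orbit and that $\BB_\Sigma=\KK(X)u$ with $\BB u=\BB$. So $u$ is a unit of $\BB$.

\emph{Step 3: the form of $\phi_0$.} The automorphism $\phi_0=\Ad u\circ\phi$ of $\QQ$ maps $\KK(X)$ into itself. By Lemma \ref{basic}(iii), it restricts to an automorphism $\psi$ of $\KK(X)$. The graph $\Sigma$ of $\psi$ is a coset of a subtorus, so $\psi(X_a)=\chi(a)X_{\gamma a}$ for some $\gamma\in GL(P)$.

The element $\phi_0(\hat w)\in\BB$ acts on $\KK(X)$ by conjugation as $\psi\hat w\psi^{-1}$. This forces $\psi\hat w\psi^{-1}\in\wh W$ and $\phi_0(\hat w)\in\KK(X)^*\,\psi\hat w\psi^{-1}$. In particular $\gamma$ normalizes $W$. By Lemma \ref{basic}(iv), we can arrange $\gamma=1$ by multiplying $u$ by an element of $W$ and composing $\phi$ with an element of $\Omega$. Then $\psi\wh W\psi^{-1}$ contains all translations and surjects onto $W$. So it equals $\wh W$, and $\phi_0(\BB)=\BB$.
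\end{proof}

\subsection{}
To determine $\chi$ and $c$, we let $\phi_0$ act on modules of rank one. A $\BB$-module of dimension one over $\KK(X)$ has the form $N_d=\KK(X)$, where $\hat w$ acts by $d_{\hat w}\hat w$ for a cocycle $d\colon\wh W\to\KK(X)^*$. Isomorphic modules correspond to cohomologous cocycles. Call $N_d$ \emph{integral} if it contains a nonzero $\HH$-submodule which is finitely generated over $\KK[X]$.

Fix a regular dominant weight $\mu$ and a reduced decomposition $Z_\mu=s_{i_1}\cdots s_{i_l}\pi$. We take $\mu$ so large that each of $s_0,\dots,s_n$ occurs. For $f\in\KK(X)^*$, let $[f]$ be the image of its divisor in the free abelian group on the orbits of prime divisors of $\Tset$ under $\{Z_b\}$. Then
\[
J(N_d):=[d_{Z_\mu}]
\]
depends only on the isomorphism class of $N_d$. Let $\Theta$ be the union of the hypersurfaces $\{X_\beta=t_\beta q^{\nu_\beta j}\}$ for $\beta\in R$ and $j\in\ZZ$.

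\begin{lemma}\label{rankone}
{\rm(i)} The set $\JJ$ of values of $J$ on integral modules is finite and contains $0$. The orbits at which some element of $\JJ$ has a nonzero coefficient are exactly those contained in $\Theta$.

{\rm(ii)} If $N_d$ is integral and $J(N_d)=0$, then $d$ is cohomologous to a cocycle $d'$ for which $\hat w\mapsto d'_{\hat w}\hat w$ is the product of a power of $\tau_+$ and an element of the second copy of $C$.
\end{lemma}

\begin{proof}
Let $N_0\subset N_d$ be an $\HH$-submodule as in the definition of integrality. Its reflexive hull consists of the vectors sent into $N_0$ by some ideal of $\KK[X]$ of codimension at least two. The hull is stable under $\Pi$. It is also stable under $T_i$, because the ideal can be replaced by the one generated by its $s_i$-invariant elements, and these commute with $T_i$. The hull is free of rank one, since $\KK[X]$ is factorial. So we may assume that $N_0=\KK[X]$.

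Then $d_\pi$ is a unit for each $\pi\in\Pi$. By \eqref{Ti}, the condition $T_i\cdot1\in\KK[X]$ reads
\begin{equation}\label{res}
(t_iX_{\alpha_i}-1)\,d_{s_i}\in(t_i-1)+(X_{\alpha_i}-1)\KK[X].
\end{equation}
We also have $d_{s_i}\,s_i(d_{s_i})=1$. So the poles of $d_{s_i}$ are simple and form a set $\Delta_i$ of components of $\{X_{\alpha_i}=t_i^{-1}\}$. Its zeros form the set $s_i\Delta_i$, which lies in $\{X_{\alpha_i}=t_i\}$.

Up to a unit, $d_{Z_\mu}$ is the product over $k$ of the factors $s_{i_1}\cdots s_{i_{k-1}}(d_{s_{i_k}})$. Put $\wt\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The $k$-th factor has its poles in $\{X_{\wt\beta_k}=t_{i_k}^{-1}\}$ and its zeros in $\{X_{\wt\beta_k}=t_{i_k}\}$. The finite parts of the $\wt\beta_k$ all have the same sign, and they exhaust the roots of that sign. Since $t_\nu^2\notin q^\ZZ$, no zero lies in the same orbit as a pole. Consequently, $J(N_d)$ is determined by the sets $\Delta_i$, is supported in $\Theta$, and vanishes only if all $\Delta_i$ are empty.

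The polynomial representation gives the integral module $N_1$, with $J=0$. By (H1), the polynomial representation with each $t_i^{1/2}$ replaced by $-t_i^{-1/2}$ is also an $\HH$-module. For it, $d_{s_i}=(t_i-X_{\alpha_i})/(t_iX_{\alpha_i}-1)$. Its invariant $J$ thus involves every orbit in $\Theta$. This proves (i).

Suppose that $J(N_d)=0$. Then each $d_{s_i}$ is a unit, and by \eqref{res} it equals $1$ on $\{X_{\alpha_i}=1\}$. Hence $d_{s_i}=X_{\alpha_i}^{j_i}$ for some integer $j_i$. Changing $d$ by the coboundary of a suitable $X_a$, we arrange $j_1=\dots=j_n=0$. By (H2), $\tau_+$ fixes $s_1,\dots,s_n$ and sends $s_0$ to $X_{\alpha_0}^{-1}s_0$. So a power of $\tau_+$ removes $j_0$. The remaining cocycle is trivial on $s_0,\dots,s_n$. Its values on $\Pi$ are then invariant under all $s_i$, so they are scalars, and they form a character of $\Pi$.
\end{proof}

\begin{proposition}\label{innerQ}
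After composing with a standard automorphism, every $\phi\in\Aut\HH$ is conjugation by a unit of $\BB$.
\end{proposition}

\begin{proof}
Let $u$, $\phi_0$, $\psi$, $\chi$ and $c$ be as in Proposition \ref{normal}. Pulling back a $\BB$-module by $\phi$ or by $\phi_0$ gives isomorphic results, and preserves the property of having dimension one over $\KK(X)$.

It also preserves integrality. Indeed, consider the left $\phi(\KK[X])$-submodule $\phi(\KK[X])\,\KK[X]$ of the free module $\HH$. It has finite rank, because $\KK(X)u\KK(X)$ is finite dimensional. It is therefore finitely generated. So an $\HH$-module which is finitely generated over $\KK[X]$ is also finitely generated over $\phi(\KK[X])$.

The automorphism $\psi$ commutes with translations. Hence pullback acts on the invariant $J$ by
\[
J\mapsto\psi^{-1}(J+[c_{Z_\mu}]).
\]
This injective map sends the finite set $\JJ$ into itself, so it permutes $\JJ$. Therefore $\psi$ preserves the set of orbits at which the coefficient is not constant on $\JJ$. By Lemma \ref{rankone}(i), $\psi$ preserves $\Theta$.

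So for each root $\beta$, multiplication by $\chi(\beta)$ preserves the pair $\{t_\beta,t_\beta^{-1}\}$ modulo $q^{\nu_\beta\ZZ}$. It cannot interchange the two classes, since $t_\beta^4\notin q^\ZZ$. Thus $\chi(\beta)\in q^{\nu_\beta\ZZ}$. Applying this to the simple roots, we see that $\psi$ is the product of a translation $Z_\lambda$ and an element of the first copy of $C$. We absorb the former into $u$ and remove the latter. We may then assume that $\psi=\mathrm{id}$.

Now translation by $[c_{Z_\mu}]$ preserves the finite set $\JJ$, so $[c_{Z_\mu}]=0$. Moreover $c$ is a cocycle, and $N_c$ is integral because it is the pullback of $N_1$. By Lemma \ref{rankone}(ii), $\phi_0$ is the product of a standard automorphism and conjugation by an element of $\KK(X)^*$.
\end{proof}

\subsection{}
The last ingredient is an application of Cherednik's intertwiners.

\begin{lemma}\label{unit}
If $u\in\QQ^*$ and $u\HH u^{-1}=\HH$, then $u$ is a unit of $\HH$.
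\end{lemma}

\begin{proof}
By symmetry it suffices to show that $u^{-1}\in\HH$. The set $I=\HH\cap\HH u$ is a nonzero ideal of $\HH$. By Lemma \ref{basic}(ii), $u^{-1}\in\BB$. The ideal $I\cap\KK[X]$ is generated by the least common denominator $f$ of the coordinates of $u^{-1}$ in the basis $T_{\hat w}$. We must show that $f$ is a unit.

The element $\Phi_i=(t_iX_{\alpha_i}-1)s_i$ lies in $\HH$ by \eqref{Ti}. Hence $f$ divides
\[
\Phi_if\Phi_i=s_i(f)\,(t_iX_{\alpha_i}-1)(t_iX_{\alpha_i}^{-1}-1).
\]
So if $f$ vanishes on a prime divisor $\pp$ which is not contained in $\{X_{\alpha_i}=t_i^{\pm1}\}$, then $f$ vanishes on $s_i\pp$.

Suppose that $f$ vanishes on some prime divisor $\pp$. Since $t_\nu^2\notin q^\ZZ$, there is at most one pair of affine roots $\pm\wt\beta$ with $\pp\subset\{X_{\wt\beta}=t_\beta^{\pm1}\}$. Induction along a reduced decomposition shows that $f$ vanishes on $\hat w^{-1}\pp$ whenever $\hat w\in\langle s_0,\dots,s_n\rangle$ and the wall of $\wt\beta$ does not separate the fundamental alcove from its image under $\hat w$. This applies to $\hat w=Z_\lambda$ for all $\lambda\in Q$ in some open half-space.

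By Zariski density, the stabilizer of $\pp$ in $P$ has infinite index, so it lies in a hyperplane. Choose $\lambda\in Q$ in the half-space and off this hyperplane. Then $f$ vanishes on the infinitely many distinct divisors $Z_{-k\lambda}\pp$, $k\ge1$, which is impossible.
\end{proof}

\noindent\emph{Proof of Theorem \ref{B}.} The first assertion follows from Proposition \ref{innerQ} and Lemma \ref{unit}. The lemma also shows that \eqref{outD} induces an embedding of $\Out\HH$ into $\Out D$. By the first assertion and Theorem \ref{A}, its image equals the image of $\Aut\Sph$.

It remains to check that $\Aut\Sph\to\Out D$ is injective. Suppose that $\theta\in\Aut\Sph$ is inner on $D$. Then it preserves all degree functions, and hence all Newton polytopes. So $\theta\in C\times C$, and it multiplies each $m_\lambda(X)$ and each $L_\lambda$ by a root of unity. On the other hand, if $\xi$ is injective on $L$, an inner automorphism multiplies the leading term of an element by a rational power of $q$. Since $q$ is not a root of unity, all these roots of unity equal $1$. Thus $\theta=\mathrm{id}$. \qed

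\end{document}
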